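\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Optimal Bounds on the Number of Transversals\\ in Multiary Quasigroups of Order 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n$-ary quasigroup of order 4 has at most $24^{n-1}$ transversals. Taranenko proved that it has at least $8^{n-1}$ of them if $n$ is odd, and that for even $n$ only the isotopes of the iterated group $\Z_4$ have none.

We prove that for every odd $n$ there are at least $\frac{3}{128}24^{n-1}$ transversals and that the constant $\frac3{128}$ is best possible. For all sufficiently large even $n$ we show that the least positive number of transversals is exactly $4^{n-2}(3^n-1)$. We also confirm Taranenko's conjecture on the maximum number of transversals for order 4. Finally, a completely reducible $n$-ary quasigroup of any order $q$ has either no transversals or at least $c(q)\,q!^{n-1}$ of them.
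\end{abstract}

\section{Introduction}

Put $\Sigma_q=\{0,\ldots,q-1\}$. A function $f:\Sigma_q^n\to\Sigma_q$ is an \emph{$n$-ary quasigroup of order $q$} if it is a bijection in each argument when the others are fixed. Its table is an $n$-dimensional \emph{latin hypercube}. A \emph{diagonal} is a set of $q$ points of $\Sigma_q^n$ that pairwise differ in every coordinate, and a \emph{transversal} is a diagonal on which $f$ takes $q$ distinct values. We write $T(f)$ for the number of transversals. It is at most $q!^{n-1}$, the number of diagonals.

The central problem of the subject extends Ryser's conjecture on latin squares.

\begin{conjecture}[Wanless~\cite{W}]
If $n$ or $q$ is odd, then $T(f)>0$.
\end{conjecture}

Taranenko~\cite{T1} settled the order 4. She proved that $T(f)\ge 8^{n-1}$ for odd $n$, and that $T(f)=0$ only if $n$ is even and $f$ is isotopic to the iterated group $\Z_4$. For semilinear quasigroups of odd arity she obtained a bound of order $16^n$, and for completely reducible quasigroups of order $q$ and odd arity the bound $(q\cdot q!)^{(n-1)/2}$. She also counted the transversals in the iterated groups of order 4 and conjectured that these groups give the maximum.

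Later the existence of transversals was proved for order 5 by Perezhogin, Potapov and Vladimirov~\cite{PPV}, and the result for order 4 was extended to polystochastic matrices in~\cite{PPTV}. Asymptotic formulas are known for iterated abelian groups of large order~\cite{E} and for iterations of one fixed binary quasigroup~\cite{T2,T3}. For arbitrary quasigroups of order 4 we know of no improvement on the bounds of~\cite{T1}, which leave an exponential gap between $8^{n}$ and $24^{n}$.

In this paper we close the gap and find the best constant. As in~\cite{T1}, we rely on the classification of Krotov and Potapov, and as in~\cite{T2,T3}, we follow the values of a quasigroup along a diagonal through a composition. The new tools are a sharp lower bound for a four-point correlation and a convexity argument that removes one constituent of a composition at a time.

\section{Definitions and preliminary results}

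The \emph{code} of $f$ is its graph $C=\{(x_0,\ldots,x_n):x_0=f(x_1,\ldots,x_n)\}$, of \emph{length} $N=n+1$. The number of transversals does not change if we permute the coordinates of $C$ or the symbols in a coordinate. A quasigroup is \emph{reducible} if its code has the form $g(x_I)=h(x_J)$, where $I,J$ partition the coordinates and $g,h$ are quasigroups of arity at least 2. It is \emph{completely reducible} if it is a repetition-free composition of binary quasigroups.

A \emph{random diagonal} of $\Sigma_q^k$ is a sequence $x^1,\ldots,x^q$ whose $k$ coordinates are independent uniform permutations of $\Sigma_q$. The \emph{law} $\nu_L$ of a $k$-ary quasigroup $L$ is the distribution of $(L(x^1),\ldots,L(x^q))$. Thus
\begin{equation}\label{count}
T(f)=q!^{n}\,\nu_f(0,1,\ldots,q-1).
\end{equation}

Outside Section~4 and Theorem~\ref{red} we have $q=4$ and $\Sigma=\Sigma_4$. We use the normalization
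$$\Lambda(C)=256\,T(f)/24^n=256\Pr[x^1,\ldots,x^4\in C],$$
where the diagonal is taken in $\Sigma^N$. We also put $\theta_k=9^{-\lfloor k/2\rfloor}$.

A \emph{labeling} of $\Sigma$ is a bijection $x\mapsto(z,w)\in\Z_2^2$, and its \emph{pairing} is the partition of $\Sigma$ according to $z$. A code, or its quasigroup, is \emph{semilinear} if for some labelings of the coordinates and some Boolean function $\lambda$ it is given by
\begin{equation}\label{semi}
\textstyle\sum_i z_i=0,\qquad \sum_i w_i=\lambda(z).
\end{equation}
Here $\lambda$ is defined on the vectors of even weight, or equivalently on all coordinates but one. The code is \emph{linear} if $\lambda$ is affine. Replacing $w_i$ by $w_i+c+c'z_i$ only adds an affine function to $\lambda$. All binary quasigroups of order 4 are semilinear. We use two published results.

\begin{theorem}[\cite{KP}]\label{kp}
Every quasigroup of order $4$ is reducible or semilinear.
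\end{theorem}

\begin{theorem}[\cite{T1}]\label{tar}
If $f$ has order $4$ and odd arity $n$, then $T(f)\ge8^{n-1}$.
\end{theorem}

Call $F:\Sigma^k\to\mathbb C$ \emph{balanced} if its sum over every line is zero. A function of mean zero on $\Sigma$ composed with a quasigroup is balanced. Put $\|F\|^2=\E|F|^2$ and
$$B(F)=\E\,F(x^1)F(x^2)F(x^3)F(x^4).$$
For a Boolean function $\lambda$ on $\Z_2^k$ let $B(\lambda)$ be the value of $B$ at $(-1)^{\sum w_i+\lambda(z)}$. Then $B(\lambda)=\E(-1)^{\lambda(z^1)+\dots+\lambda(z^4)}$, where the $z^j$ are the rows of a random $4\times k$ matrix whose columns are independent uniform vectors of weight 2. Adding an affine function to $\lambda$ does not change $B(\lambda)$.

The next three lemmas are proved in the Appendix.

\begin{lemma}\label{mom}
For balanced $F,G,H$ on $\Sigma^k$, $k\geq1$, we have $\E F(x^1)=0$,
$$\E F(x^1)G(x^2)=(-\tfrac13)^k\,\E FG,\qquad \E F(x^1)G(x^2)H(x^3)=3^{-k}\,\E FGH.$$
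\end{lemma}

\begin{lemma}\label{half}
Every real balanced $F$ satisfies $B(F)\ge-\frac12\|F\|^4$.
\end{lemma}

\begin{lemma}\label{bool}
Let $\lambda$ be a Boolean function of $k$ variables and let $F:\Sigma^k\to\{\pm1\}$ be balanced.
\begin{enumerate}
\item $B(\lambda)\ge-\frac12+\frac32\theta_k$.
\item If $k$ is even and $\lambda$ is not affine, then $1-B(\lambda)\ge\frac{21}2\theta_k$.
\item If $k\ge4$, then $B(F)\ge-\frac12+\frac23\theta_k$.
\end{enumerate}
\end{lemma}

\section{Main results}

\begin{theorem}\label{odd}
Every latin hypercube of order $4$ and odd dimension $n$ has at least $\frac3{128}24^{n-1}$ transversals. There are such hypercubes with $(\frac3{128}+o(1))24^{n-1}$ transversals.
\end{theorem}

In even dimension the semilinear hypercubes behave differently from the others.

\begin{theorem}\label{even}
Consider latin hypercubes of order $4$ and even dimension $n$.
\begin{enumerate}
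\item The minimum number of transversals among those that are not semilinear is $(\frac1{48}+o(1))24^{n-1}$.
\item For all sufficiently large $n$, the least positive number of transversals is $4^{n-2}(3^n-1)$.
\end{enumerate}
\end{theorem}

The next statement is Conjecture~2 of~\cite{T1}.

\begin{theorem}\label{max}
An $n$-dimensional latin hypercube of order $4$ has at most $\frac3824^{n-1}+5\cdot8^{n-2}$ transversals if $n$ is odd, and at most $\frac3824^{n-1}-8^{n-2}$ if $n$ is even. The iterated group $\Z_2^2$ attains both bounds, and the iterated group $\Z_4$ attains the first.
\end{theorem}

For arbitrary order we find the rate of growth in the completely reducible case.

\begin{theorem}\label{red}
If a completely reducible $n$-ary quasigroup $f$ of order $q$ has a transversal, then $T(f)\ge q!^{\,n-2^{q^q}}$.
\end{theorem}

So the bound $(q\cdot q!)^{\lfloor(n-1)/2\rfloor}$ of~\cite{T1} can be replaced by $c(q)\,q!^{n-1}$ wherever it applies, in particular for all odd $n$. We have not tried to optimize $c(q)$.

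\section{Transversals in completely reducible quasigroups}

\begin{proof}[Proof of Theorem~\ref{red}]
Write $f$ as a repetition-free term in binary quasigroup operations. For a subterm $L$ let $S_L\subseteq\Sigma_q^q$ be the support of $\nu_L$. We show by induction that
$$\nu_L(y)\ge q!^{-2^{|S_L|}}\qquad\text{for all }y\in S_L.$$
By~\eqref{count} this suffices. The claim is clear for a variable. If $L=L_1*L_2$, then $\nu_L$ is the distribution of the coordinatewise product of independent vectors with laws $\nu_{L_1}$ and $\nu_{L_2}$. Multiplication by a fixed vector is injective, so $|S_L|\ge|S_{L_1}|,|S_{L_2}|$.

Suppose that equality holds, say for $L_1$. Then multiplication by any vector of $S_{L_2}$ maps $S_{L_1}$ onto $S_L$. Hence $\nu_L(y)$ is an average of positive values of $\nu_{L_1}$, and the claim follows. If both inequalities are strict, write $y=y_1*y_2$ with $y_i\in S_{L_i}$ and use $\nu_L(y)\ge\nu_{L_1}(y_1)\nu_{L_2}(y_2)$.
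\end{proof}

\section{Transversals in semilinear quasigroups}

With a labeling fixed, we write a vector of $\Sigma^4$ as $(Z,W)\in\Z_2^4\times\Z_2^4$, and $|Z|$ denotes the weight. Let $\tau=(s_0,t,s_4)$ be the function on even vectors of $\Z_2^4$ that takes the values $s_0,t,s_4$ at weights $0,2,4$. Put $s=(s_0+s_4)/2$, so that the mean of $\tau$ is $\bar\tau=(s+3t)/4$. Define
$$\mu_\tau(Z,W)=\tfrac1{128}\bigl(1+\tau(Z)(-1)^{|W|}\bigr)\quad\text{if }|Z|\text{ is even},$$
and $\mu_\tau(Z,W)=0$ otherwise. Call $\tau$ \emph{admissible} if $|\tau|\le1$ and $\bar\tau\ge-\frac12$. In this case $\mu_\tau$ is a probability measure. Let $\iota_k$ be the uniform distribution on the permutations if $k$ is odd, and on the constant vectors if $k$ is even.

The following lemma refines the division into twin and brindled quadruples in~\cite{T1}.

\begin{lemma}\label{law}
Let $L(x)=(\sum z_i,\sum w_i+\lambda(z))$ have arity $k\ge2$. Then
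$$\nu_L=\theta_k\iota_k+(1-\theta_k)\mu_\tau$$
for an admissible $\tau$, and $1-B(\lambda)=(1-\theta_k)(1-\bar\tau)$.
\end{lemma}

\begin{proof}
Let $(Z_i,W_i)$ be the $i$th coordinate of the random diagonal and let $(Z,W)$ be the vector of values of $L$. The vector $Z_i$ splits $\{1,2,3,4\}$ into two pairs. Given $Z_i$, the vector $W_i$ is uniform among the four vectors that are nonconstant on both pairs. They form a coset of the span of $Z_i$ and $1111$.

If the $k$ splittings are not all equal, then, given $Z_1,\ldots,Z_k$, the vector $W$ is uniform among those of parity $\sum_j\lambda(z^j)$. With probability $3^{1-k}$ the splittings are equal. In that case the values of $L$ form a uniform permutation if $k$ is odd. If $k$ is even, then $Z$ is a uniform constant vector and $W$ is uniform among the vectors constant on both pairs. Averaged over the splittings, this is $\frac13\iota_k$ plus a nonnegative measure that is uniform on the even vectors $W$.

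So $\nu_L-\theta_k\iota_k$ is nonnegative and depends on $W$ only through its parity. The vector $Z$ is even, and Lemma~\ref{mom} gives $\Pr[Z\text{ is constant}]=\frac14+\frac34(-\frac13)^k$. It follows by symmetry that $Z$ is uniform on the even vectors under $\nu_L-\theta_k\iota_k$. This gives the decomposition with $|\tau|\le1$. Finally, $B(\lambda)=\E(-1)^{|W|}=\theta_k+(1-\theta_k)\bar\tau$, so $\bar\tau\ge-\frac12$ by Lemma~\ref{bool}(1).
\end{proof}

For a linear quasigroup $\tau$ is the constant function $\one$. Since $\binom m2\equiv\lfloor m/2\rfloor\pmod2$, we also have
\begin{equation}\label{twist}
\textstyle\sum_j\binom{|z^j|}2\equiv k-|Z|/2\pmod 2.
\end{equation}

\begin{lemma}\label{par}
In Lemma~\ref{law}, $t\ge-\frac23$ if $k$ is odd and $s\ge-\frac23$ if $k$ is even. Every semilinear code of even length $N$ has $\Lambda\ge\frac23+90\cdot3^{-N}$.
\end{lemma}

\begin{proof}
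Let $k\ge3$ be odd. By~\eqref{twist}, adding $\binom{|z|}2$ to $\lambda$ turns $\tau$ into $(-s_0,t,-s_4)$. Both functions have mean at least $-\frac12$, so $t\ge-\frac23$. Hence the code of $L$ has
$$\Lambda=\tfrac{32}3\theta_k+2(1-\theta_k)(1+t)\ge\tfrac23+10\,\theta_k,$$
which is the stated bound. For $N=2$ the bound holds with equality.

Let $k$ be even. The code $L(x)=a$ is semilinear of length $k$, and its value of $\Lambda$ is $256\nu_L(a,a,a,a)=64\theta_k+2(1-\theta_k)(1+s_i)$, where $i=0$ or $4$ according to $a$. As this is at least $\frac23+90\theta_k$, we get $s_0,s_4\ge-\frac23$.
\end{proof}

For even arity we use an argument in the spirit of linearity testing~\cite{BLR}.

\begin{proposition}\label{semieven}
For sufficiently large even $n$, the least positive number of transversals in a semilinear $n$-ary quasigroup is $4^{n-2}(3^n-1)$.
\end{proposition}

\begin{proof}
Write $\lambda=\binom{|z|}2+\delta$ and condition the random diagonal on $|Z|=2$. By Lemma~\ref{law} and~\eqref{twist},
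$$T(f)=\tfrac38\,24^{n-1}(1-3^{-n})P(\delta),\qquad P(\delta)=\Pr\bigl[\textstyle\sum_j\delta(z^j)=1\bigr].$$
The points $z^j$ are now distinct, and each of them is uniform. If $\delta$ is the indicator of one point, then $P(\delta)=2^{2-n}$ and $T(f)=4^{n-2}(3^n-1)$. It remains to show that $0<P(\delta)\le2^{2-n}$ implies $P(\delta)=2^{2-n}$.

Append $Z$ as column $0$ to the matrix with rows $z^j$. We get a uniform matrix whose columns have weight 2 and sum to zero. Fix $i\geq1$ and put $D_i\delta(z)=\delta(z)+\delta(z+e_i)$. Let $A$ be the event that the first two rows differ both in column $0$ and in column $i$. Its probability tends to $\frac49$. Exchanging the entries of these rows in these two columns is an involution on $A$, and it adds $D_i\delta(z^1)+D_i\delta(z^2)$ to $\sum_j\delta(z^j)$. Therefore
$$\Pr[D_i\delta(z^1)\ne D_i\delta(z^2)\mid A]=O(2^{-n}).$$
Given $A$, on the $n-1$ coordinates other than $i$ the point $z^1$ is uniform, and $z^1+z^2$ is an independent Bernoulli$(\frac23)$ vector conditioned to have even weight. The transition operator from $z^1$ to $z^2$ has the eigenvalue
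$$\frac{(-1/3)^m+(-1/3)^{n-1-m}}{1+(-1/3)^{n-1}}$$
on the characters of weight $m$. This is at most $\frac12$ unless $m=0$ or $m=n-1$. Hence $D_i\delta=a_i+b_i\sum_{l\ne i}z_l$ outside $O(1)$ points, for some $a_i,b_i\in\Z_2$. Since $D_iD_l\delta=D_lD_i\delta$, all $b_i$ have the same value $b$.

Thus $\delta+\sum a_iz_i+b\binom{|z|}2$ changes its value on $O(n)$ edges of the cube. Let $X$ be its smaller level set. By the edge-isoperimetric inequality~\cite{H}, a nonempty $X$ has at least $|X|\log_2(2^n/|X|)$ boundary edges. So $|X|=O(1)$. Two given points occur among the $z^j$ with probability $O(3^{-n})$, whence $P(1_X)=4|X|2^{-n}+O(3^{-n})$. Now $P(\delta)=P(1_X)$ if $b=0$, and $P(\delta)=1-P(1_X)$ if $b=1$. Hence $b=0$ and $|X|=1$.
\end{proof}

\section{Transversals in multiary quasigroups of order 4}

By Theorem~\ref{kp}, every code can be described by a tree. The leaves are the variables. Every other vertex, called a \emph{node}, has degree at least 3 and imposes a semilinear code on the values of its edges. Each of the two branches at an edge computes the value of that edge as a quasigroup of its own variables. A code of length 2 needs no nodes.

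A node assigns a pairing to each of its edges. If two nodes assign the same pairing to their common edge, then eliminating this edge from~\eqref{semi} merges them into one semilinear node. A linear node merges with any neighboring node, because the automorphisms of $\Z_2^2$ permute the three pairings transitively. So in a tree with the least possible number $r\ge2$ of nodes, no node is linear and the two pairings on each inner edge are different. We may then choose the labelings so that on a given inner edge the label $(z,w)$ of one node is the label $(w,z)$ of the other.

A node is \emph{pendant} if it is adjacent to exactly one other node. Its \emph{arity} is the number of adjacent variables.

\begin{proposition}\label{step}
Let $r\ge2$, and assume that $\Lambda\ge\frac14$ for all codes of even length that have a tree with fewer than $r$ nodes. Let $C$ be a code of length $N$ whose smallest tree has $r$ nodes. Then $\Lambda(C)\ge\frac14$ if $N$ is even, and $\Lambda(C)\ge\frac29-O(3^{-N/3})$ if $N$ is odd. The implied constant is absolute.
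\end{proposition}

We fix the setting for the proof. Root the tree at a pendant node of the largest arity, and let $v$ be the parent of a node farthest from the root. The nodes that are children of $v$ are pendant. Number the edges leading to them by $1,\ldots,m$, and let $k_1,\ldots,k_m$ be their arities. We use the labels of $v$ on all edges of $v$. So from now on $Z$ and $W$ are exchanged in the definition of $\mu_\tau$.

Let every edge of $v$ carry an independent random vector of $\Sigma^4$ with the law of its branch. Then $\Lambda(C)$ is 256 times the probability that the four resulting words satisfy the code of $v$. This expression is linear in each law. We shall replace the laws on edges $1,\ldots,m$ by others, possibly signed, and we still denote the result by $\Lambda$. An edge is \emph{proper} if it carries a constant vector or the law of a variable, of a semilinear quasigroup, or of its original branch.

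The measure $\mu_\one$ does not depend on the labeling. It is the limit of the laws of linear quasigroups whose arity tends to infinity through either parity. A linear node merges with $v$, so the assumption of Proposition~\ref{step} gives:
\begin{equation}\label{lin}
\Lambda\ge\tfrac14\ \text{ if some of the edges }1,\ldots,m\text{ carry }\mu_\one\text{ and all other edges are proper.}
\end{equation}

Call $\tau$ \emph{basic} if it is admissible with $\bar\tau=-\frac12$, or if it is one of $(-1,1,-1)$, $(1,1,-3)$, $(-3,1,1)$. A basic function has the form
\begin{equation}\label{basic}
\tau=\varepsilon(1-\xi),\qquad\varepsilon=\pm1,\quad\xi\ge0,\quad\bar\xi=\tfrac12.
\end{equation}
The admissible functions form a polytope. Each of its vertices either has mean $-\frac12$ or equals $(\pm1,1,\pm1)$. So every vertex other than $\one$ is basic or is the average of $\one$ and a basic function. Thus every admissible $\tau$ is a convex combination of $\one$ and basic functions. We fix such a combination and let $\omega(\tau)$ be the total weight of the basic functions in it. Then $\omega(\tau)\ge\frac23(1-\bar\tau)$, and we may take $\omega(\tau)\ge\frac12$ for the vertices other than $\one$.

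\begin{lemma}\label{leaf}
Suppose that edge $1$ carries $\mu_\tau$, that the other edges are proper and involve $k'$ variables in total, and that $v$ is adjacent to a variable.
\begin{enumerate}
\item If $\tau$ is admissible or basic, then $\Lambda\ge\frac14-O(3^{-k'})$.
\item Let $\tau$ come from Lemma~\ref{law} with $k\equiv k'\pmod2$, and let no edge carry a constant. If $k'\ge4$, or if all the other edges lead to variables, then $\Lambda\ge\frac14$.
\end{enumerate}
\end{lemma}

\begin{proof}
Through the code of $v$, the other edges determine a vector $(Z,W)$ on edge 1. It is the vector of values of a $k'$-ary quasigroup on a random diagonal. Put
$$a_\pm=\Pr[W\text{ is constant},\ (-1)^{|Z|}=\pm1],\qquad b_\pm=\Pr[|W|=2,\ (-1)^{|Z|}=\pm1].$$
Let $(Z_*,W_*)$ be the permutation on a variable adjacent to $v$. Adding $1111$ or $Z_*$ to $W_*$ preserves the distribution, adds the same vector to $W$, and leaves $Z$ unchanged. The first operation shows that $\Lambda$ equals
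$$\ell(s,t)=2\bigl[(1+s)a_++(1-s)a_-+(1+t)b_++(1-t)b_-\bigr].$$
The second shows that $b_\pm\ge a_\pm$.

Let $F=(-1)^{w_1}$, viewed as a balanced function of the $k'$ variables. Put $p=\frac12(1+B(F))$ and $\rho=(-\frac13)^{k'}$. Then $p\ge\frac14$ by Lemma~\ref{half}, and Lemma~\ref{mom} gives
$$a:=a_++a_-=\tfrac14(p+3\rho),\qquad b:=b_++b_-=\tfrac34(p-\rho).$$
We obtain the following estimates, the first of them from~\eqref{lin}:
\begin{gather}
\ell(1,1)\ge\tfrac14,\qquad \ell(1,-1)\ge p+3\rho,\qquad \ell(-1,1)\ge p+3\rho+4(b_+-a_+),\label{v1}\\
\ell(s,t)\ge2(1+s)a+2(1+t)b=p+\tfrac32\rho(s-t)\quad\text{if }s,t\le0,\ s+3t=-2.\label{v2}
\end{gather}

1. The point $(s,t)$ lies in the quadrilateral with vertices $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-\frac13)$. Since $\ell$ is affine, the claim follows.

2. Put $\theta=\theta_{k'}$. By Lemma~\ref{bool}(1) or~(3), we have $p\ge\frac14+\frac13\theta$.

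Let $k'$ be even, so that $\rho=\theta$. By Lemma~\ref{par}, $(s,t)$ lies in the convex hull of $(1,1)$, $(1,-1)$, $(-1,1)$ and $(-\frac23,-\frac49)$. By~\eqref{v1} and~\eqref{v2}, $\ell\ge\frac14$ at all four points.

Let $k'$ be odd, so that $\rho=-\frac13\theta$. We claim that $b_+-a_+\ge\theta$. Fix a splitting of $\{1,2,3,4\}$ into two pairs. Consider the event that, among the other branches at $v$, those of even arity give constant vectors and those of odd arity give permutations whose $Z$ induces this splitting. By Theorem~\ref{tar} and symmetry, a branch of arity $h$ does so with probability at least $3^{-h}$. (For even $h$, apply the theorem to the four codes obtained by fixing the value of the branch.) So the event has probability at least $3^{-k'}$. The number of odd branches is odd. Hence on this event $Z$ is constant on both pairs and $W$ is nonconstant on both pairs. Then $|Z|$ is even and $|W|=|W+Z_*|=2$. Such outcomes are counted in $b_+$, and they are not images of the outcomes counted in $a_+$. Summing over the three splittings proves the claim.

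By Lemma~\ref{par}, $(s,t)$ now lies in the convex hull of $(1,1)$, $(-1,1)$, $(-1,-\frac13)$, $(0,-\frac23)$ and $(1,-\frac23)$. At the first four points $\ell\ge\frac14$ by~\eqref{v1} and~\eqref{v2}. At the last one,
$$\ell=4a_++\tfrac23b_++\tfrac{10}3b_-\ge\tfrac83a+\tfrac23b=\tfrac76p-\tfrac12\theta\ge\tfrac7{24}-\tfrac19\theta\ge\tfrac14.\qedhere$$
\end{proof}

Next suppose that $m\ge2$. Given the values on the edges other than 1 and 2, the equations of $v$ take the form
$$z_1+z_2=e,\qquad w_1+w_2=c+dz_1.$$
Here $e$ and $d$ depend only on the labels $z_i$ with $i\ge3$, and $c$ is $\sum_{i\ge3}w_i$ plus a function of these labels. The function $d$ is the derivative of $\lambda$ in the direction that changes $z_1$ and $z_2$. Put $\alpha=\Pr[d=0]$.

\begin{lemma}\label{two}
Suppose that $v$ is not adjacent to a variable, that edges $1$ and $2$ carry $\mu_{\tau_1}$ and $\mu_{\tau_2}$ with admissible $\tau_1,\tau_2$, and that the other edges are proper. Then
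$$\Lambda\ge\tfrac14+\tfrac7{24}\,\omega(\tau_1)\,\omega(\tau_2)\,\alpha(1-\alpha).$$
\end{lemma}

\begin{proof}
Expand $\tau_1$ and $\tau_2$ into $\one$ and basic functions. A term in which one of the edges carries $\mu_\one$ is at least $\frac14$. Indeed, replace this $\mu_\one$ by a linear node of growing arity, merge the node with $v$, and apply Lemma~\ref{leaf}(1) to the other edge. So it suffices to prove $\Lambda\ge\frac14+\frac7{24}\alpha(1-\alpha)$ for basic functions $\tau_i=\varepsilon_i(1-\xi_i)$, as in~\eqref{basic}.

Let $*$ denote averaged convolution on the group of even vectors. Then $\tau_1*\tau_2=\varepsilon_1\varepsilon_2\psi$, where $\psi=\xi_1*\xi_2$ is nonnegative and has mean $\frac14$.

The other edges involve $k'\ge2$ variables, because the branch containing the root is never replaced. Condition on a diagonal in these variables, so that $e,c,d$ become vectors in $\Z_2^4$. Let $U$ be uniform in $\Z_2^4$, and put
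$$V=c+dU,\qquad\sigma=\varepsilon_1\varepsilon_2(-1)^{|e|},$$
where the product $dU$ is coordinatewise. The conditional value of $\Lambda$ is
\begin{align*}
&256\sum_{Z,W}\mu_{\tau_1}(Z,W)\,\mu_{\tau_2}(Z+e,\,W+c+dZ)\\
&\qquad=2\,\E_U\,1_{|V|\text{ even}}\Bigl(1+\sigma\psi(V)+\varepsilon_1\tfrac{1+\sigma}2(-1)^{|U|}\Bigr).
\end{align*}
The last summand contributes $\pm\frac{1+\sigma}2$ if $d=1111$, and $0$ otherwise. If $d=1111$, then $V$ is uniform and $2\,\E_U1_{|V|\text{ even}}\psi(V)=\frac14$. So for both signs of $\sigma$ the conditional value is at least
$$\E_U\,h(V)-\tfrac12\,1_{d=1111},\qquad\text{where } h(V)=2\cdot1_{|V|\text{ even}}(1-\psi(V)).$$

The function $G=(-1)^c1_{d=0}$ of the $k'$ variables is balanced, and $\|G\|^2=\alpha$. For $S\subseteq\{1,2,3,4\}$ we have $\E_U(-1)^{\sum_{j\in S}V_j}=\prod_{j\in S}G(x^j)$. The Fourier coefficients of $h$ equal $\frac34$ for $|S|=0,4$, and they are at most $\frac14$ in absolute value for $|S|=2$. Since $G^3=G$, the sets of odd size contribute nothing after averaging over the diagonal, by Lemma~\ref{mom}. Also $\Pr[d=1111]\le1-\alpha$. Therefore, using Lemma~\ref{half},
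\begin{equation}\label{gain}
\Lambda\ge\tfrac34(1+B(G))-\tfrac32\,3^{-k'}\alpha-\tfrac12(1-\alpha)
\ge\tfrac14+\alpha\bigl(\tfrac12-\tfrac38\alpha-\tfrac32\,3^{-k'}\bigr).
\end{equation}
For $k'\ge3$ this is at least $\frac14+\frac49\alpha(1-\alpha)$.

If $k'=2$, then $G$ is a function of the value of one binary quasigroup, and $\alpha\in\{0,\frac12,1\}$. For $\alpha=0,\frac12$ the bound~\eqref{gain} suffices. For $\alpha=1$ we have $B(G)\ge-\frac13$ by Lemma~\ref{bool}(1), and the first inequality in~\eqref{gain} gives $\Lambda\ge\frac13$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{step}]
Put $\vartheta_i=\theta_{k_i}$ and write the law on edge $i\le m$ as $\vartheta_i\iota_{k_i}+(1-\vartheta_i)\mu_{\tau_i}$. Then
$$\Lambda(C)=\vartheta_1\Lambda'+(1-\vartheta_1)\Lambda'',$$
where edge 1 carries $\iota_{k_1}$ in $\Lambda'$ and $\mu_{\tau_1}$ in $\Lambda''$. In $\Lambda'$ the pendant node is replaced by a variable or by a random constant. This reduces the number of nodes and preserves the parity of the length. So $\Lambda'\ge\frac14$ for even $N$, and $\Lambda'\ge0$ in any case.

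As $\vartheta_1\le\frac19$, it remains to number the edges so that $\Lambda''\ge\frac14$ for even $N$ and $\Lambda''\ge\frac14-O(3^{-N/3})$ for odd $N$. If $v$ is not adjacent to a variable, then $v$ is not the root and has degree $m+1$, so $m\ge2$. There are three cases.

1. \emph{The node $v$ is adjacent to a variable.} Apply Lemma~\ref{leaf}. By the choice of the root, $k'\ge N/2$. Let $N$ be even, so that $k'\equiv k_1\pmod2$. If $v$ is the root, all its other edges lead to variables. Otherwise $k'>k_1$, and so $k'\ge4$. Thus part 2 of the lemma applies.

2. \emph{The node $v$ is not adjacent to a variable, and some $k_i$ is odd.} Let $k_2$ be odd, and split the law on edge 2. The term with $\mu_{\tau_2}$ is at least $\frac14$ by Lemma~\ref{two}. In the term with $\iota_{k_2}$, edge 2 leads to a variable. This term is treated as in case 1, now with $k'\ge N/3$.

3. \emph{The node $v$ is not adjacent to a variable, and all $k_i$ are even.} Consider the derivatives of the function $\lambda$ of $v$ in the directions that change two of $z_1,\ldots,z_m$. These directions span a hyperplane of the $m$-dimensional domain of $\lambda$. If all the derivatives were constant, then $\lambda$ would be affine on both cosets of this hyperplane with the same linear part, and hence affine. So we can number the edges in such a way that $0<\alpha<1$. As $\alpha$ is a multiple of $2^{1-m}$, we get $\alpha(1-\alpha)\ge2^{-m}$.

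By linearity we may replace $\tau_1$ by a vertex of the admissible polytope. For the vertex $\one$ use~\eqref{lin}. For the others $\omega(\tau_1)\ge\frac12$. Split the laws on edges $2,3,\ldots,m$ in turn, stopping at the first edge $j$ that receives $\mu_{\tau_j}$ instead of a constant. Each such term is at least $\frac14$, by Lemma~\ref{two} for edges 1 and $j$. The remaining term, with constants on all these edges, is nonnegative and has weight $\vartheta_2\cdots\vartheta_m\le\vartheta_29^{2-m}$.

The second pendant node is not linear, so Lemmas~\ref{law} and~\ref{bool}(2) give
$$(1-\vartheta_2)\,\omega(\tau_2)\ge\tfrac23(1-\vartheta_2)(1-\bar\tau_2)\ge7\vartheta_2.$$
Keeping the gain from the term $j=2$ only, we obtain
$$\Lambda''-\tfrac14\ge\tfrac7{24}\cdot\tfrac12\cdot7\vartheta_2\cdot2^{-m}-\tfrac14\vartheta_29^{2-m}>0.\qedhere$$
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{odd} and~\ref{even}]
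Lemma~\ref{par} and Proposition~\ref{step} show, by induction on the number of nodes, that $\Lambda\ge\frac14$ for all codes of even length. Since $T(f)=\frac3{32}24^{n-1}\Lambda$, this is the bound in Theorem~\ref{odd}.

The assumption of Proposition~\ref{step} therefore holds for all $r$. A code of odd length that is not semilinear has $r\ge2$, so $\Lambda\ge\frac29-o(1)$. This is the lower bound in Theorem~\ref{even}(1). Together with Proposition~\ref{semieven} it proves Theorem~\ref{even}(2).
\end{proof}

\section{Extremal quasigroups and concluding remarks}

\begin{proof}[Proof of sharpness in Theorems~\ref{odd} and~\ref{even}(1)]
Let $L$ and $L'$ be as in Lemma~\ref{law}, with arities $k,k'$ and functions $\tau,\tau'$. Consider the code $L(x)=L'(x')$, where the two labels of the common value are exchanged. We have
$$256\sum_{Z,W}\mu_\tau(Z,W)\,\mu_{\tau'}(W,Z)=(1+\bar\tau)(1+\bar\tau').$$
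By~\eqref{twist}, the function $\binom{|z|}2$ of an even number of variables gives $\tau=(1,-1,1)$, with mean $-\frac12$.

For odd $n$ use this function on both sides, with even $k,k'\to\infty$. Then $\Lambda\to\frac14$.

For even $n$ use it for $L'$, with $k'=n-2$, and take $k=3$ and $\lambda=z_1z_2$ for $L$. Then $B(\lambda)=-\frac13$ and $\bar\tau=-\frac12$. The law of $L'$ gives no weight to permutations, so $\Lambda\to\frac89\cdot\frac14=\frac29$.

It remains to see that this code is not semilinear. A square isotopic to $\Z_4$ is semilinear for only one choice of pairings. Fixing all variables except $x_1,x_2,x_1'$, or all except $x_1,x_1',x_2'$, gives two such squares, and they force different pairings on $x_1'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{max}]
The functions $F_a=4\cdot1_{f=a}-1$ are balanced. For distinct $a,b,c$ we have $\E F_aF_b=-1$ and $\E F_aF_bF_c=2$. By Lemma~\ref{mom},
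$$\Pr[f(x^1),f(x^2),f(x^3)\text{ are distinct}]=\tfrac{24}{64}\bigl(1-3(-\tfrac13)^n+2\cdot3^{-n}\bigr)$$
for every $f$. This probability is at least $T(f)/24^{n-1}$, which gives both bounds. In $\Z_2^2$, and in $\Z_4$ for odd $n$, the sum of the four values on a diagonal equals the sum of all elements of the group. So three distinct values force the fourth, and equality holds.
\end{proof}

The exact minimum for odd $n$ remains undetermined. The computed minima reported in~\cite{T1} are $96$ for $n=3$ and $18432$ for $n=5$. Both are attained by the construction above with $\lambda=z_1z_2$ on both sides, for $k=k'=2$ and $k=k'=3$. Theorem~\ref{even}(2) does not extend to all even $n$: for $n=4$ our second example has $256$ transversals, while the formula gives $1280$. Our lower bounds for order 4 depend on Theorem~\ref{kp}, and they say nothing new about Wanless's conjecture for larger orders.

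\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{mom}]
By multilinearity and independence of the coordinates it suffices to take $k=1$. The sum of $F(a)G(b)$ over the 12 pairs of distinct symbols is $-\sum FG$. The sum of $F(a)G(b)H(c)$ over the 24 triples of distinct symbols is $2\sum FGH$.
\end{proof}

Let $\chi_1,\chi_2,\chi_3$ be the nontrivial characters of $\Z_2^2$. A balanced function can be expanded in any one coordinate as $F=\sum_a\chi_aF_a$, where the \emph{components} $F_a$ are balanced in the other coordinates. Put $B_{ab}=\E F_a(x^1)F_a(x^2)F_b(x^3)F_b(x^4)$. The average of a product of four of these characters over a random permutation is $1$ if they are equal, $-\frac13$ if they form two different pairs, and $0$ otherwise. Hence
\begin{equation}\label{rec}
B(F)=\sum_aB(F_a)-2\sum_{a<b}B_{ab}=\tfrac13\sum_aB(F_a)+\tfrac16\sum_{a<b}\sum_\pm B(F_a\pm\ii F_b).
\end{equation}

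\begin{proof}[Proof of Lemma~\ref{half}]
Put $\phi(x,y)=\frac12(x^2+6xy+y^2)$. We prove the stronger statement that for real balanced $X,Y$,
\begin{equation}\label{cx}
-\re B(X+\ii Y)\le\phi(\|X\|^2,\|Y\|^2).
\end{equation}
For $k=0$ this reduces to $(X^2-Y^2)^2\ge0$. For the inductive step put $x_a=\|X_a\|^2$, $y_a=\|Y_a\|^2$ and $c_{ab}=\E X_aY_b$. The real and imaginary parts of $F_a\pm\ii F_b$ have squared norms $x_a+y_b\mp2c_{ab}$ and $y_a+x_b\pm2c_{ba}$. By~\eqref{rec} and the inductive hypothesis, $-\re B(X+\ii Y)$ is at most
$$\sum_a\phi(x_a,y_a)+\sum_{a<b}\Bigl(x_ax_b+y_ay_b+\tfrac13(x_ay_b+x_by_a)+\tfrac23(c_{ab}^2+c_{ba}^2)-4c_{ab}c_{ba}\Bigr).$$
The terms containing $c$ sum to at most $\frac83(c_{ab}^2+c_{ba}^2)\le\frac83(x_ay_b+x_by_a)$. After this substitution the expression equals $\phi(\sum x_a,\sum y_a)$.
\end{proof}

Since $\phi(x,y)\le(x+y)^2$, rotating the phase in~\eqref{cx} gives $|B(F)|\le\|F\|^4$. This weaker bound is also a consequence of the permanent inequality of Carlen, Lieb and Loss~\cite{CLL}.

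\begin{proof}[Proof of Lemma~\ref{bool}]
For $g:\Z_2^k\to\mathbb C$ write $B(g)$ for the value of $B$ at $(-1)^{\sum w_i}g(z)$. In a chosen coordinate this function has at most two nonzero components. They correspond to $u=\frac12(g_0+g_1)$ and $v=\frac12(g_0-g_1)$, where $g_0,g_1$ are the restrictions of $g$. So~\eqref{rec} becomes
\begin{equation}\label{rec2}
B(g)=\tfrac23\bigl(B(u)+B(v)\bigr)+\tfrac16\textstyle\sum_\pm B(u\pm\ii v).
\end{equation}
For real functions put $R(F)=B(F)+\frac12\|F\|^4\geq0$. We first derive three estimates.

(a) Let $|g|=1$ and $\kappa=\E\,g_1/g_0$. Multiplying $g_1$ by a unimodular constant does not change $|B(g)|$, so we may take $\kappa$ real. Then $u$ and $v$ are orthogonal, with squared norms $\frac12(1\pm\kappa)$. By~\eqref{rec2},
\begin{equation}\label{gap}
1-|B(g)|\ge\tfrac13(1-|\kappa|^2).
\end{equation}
Suppose that $g_1/g_0$ is not constant, and put $\epsilon=2^{1-k}$. Two independent values of this ratio differ with probability at least $2\epsilon(1-\epsilon)$. So the right side of~\eqref{gap} is at least $\frac43\epsilon(1-\epsilon)$ if $g$ takes the values $\pm1$, and at least $\frac23\epsilon(1-\epsilon)$ if it takes the values $\pm1,\pm\ii$.

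(b) For real $g$, identity~\eqref{rec2} says that
\begin{equation}\label{rec3}
R(g)=\tfrac23\bigl(R(u)+R(v)\bigr)+\tfrac13\bigl(\re B(u+\ii v)+\phi(\|u\|^2,\|v\|^2)\bigr).
\end{equation}
The last term is nonnegative by~\eqref{cx}, and $\|u\|^4+\|v\|^4\ge\frac12\|g\|^4$. By induction,
\begin{equation}\label{fin}
R(g)\ge\tfrac32\,3^{-k}\|g\|^4.
\end{equation}

(c) Let $F$ be balanced with values $\pm1$. Its components in a coordinate take the values $0,\pm1$, and their supports partition $\Sigma^{k-1}$. Let the densities of the supports be $\alpha_1\ge\alpha_2\ge\alpha_3$, and put $\gamma=1-\alpha_1$. Let $p_a$ be the probability that all four points of the diagonal lie in the $a$th support. Let $p_{ab}$ be the probability that two lie in the $a$th support and two in the $b$th. Then $6B_{ab}\le p_{ab}$ and $p_a\ge-B(F_a)$. Counting the points outside the first support gives $\sum p_{ab}\le2\gamma-2p_2-2p_3$, and clearly $\sum p_{ab}\le1-\sum p_a$. Substituting each of these into~\eqref{rec} and using Lemma~\ref{half}, we get
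\begin{equation}\label{pt}
R(F)\ge R(F_1)+\tfrac13\gamma(1-2\gamma)+\tfrac13\alpha_2\alpha_3,\qquad
R(F)\ge\tfrac13\textstyle\sum_a\alpha_a(\frac12-\alpha_a).
\end{equation}

We now prove the three claims, with $g=(-1)^\lambda$.

1. For even $k$ use~\eqref{fin}. For $k=1$ we have $B(\lambda)=1$. For $k=3$, up to affine terms and the order of variables, $\lambda$ is $0$, $z_1z_2$, $z_1z_2+z_1z_3$, $z_1z_2+z_1z_3+z_2z_3$, or the indicator of a point. The values of $B(\lambda)$ are $1,-\frac13,\frac19,\frac59,\frac19$, respectively.

Let $k=j+1$ with even $j\ge4$. We need $R(g)\ge\frac323^{-j}$. Suppose that $\gamma<\frac12$ in some coordinate. Then $1-2\gamma\ge2^{1-j}\ge9\cdot3^{-j}$. By~\eqref{pt} and~\eqref{fin},
$$R(g)\ge\tfrac32\,3^{-j}(1-\gamma)^2+3\gamma\,3^{-j}\ge\tfrac32\,3^{-j}.$$
Otherwise $\|u\|^2=\|v\|^2=\frac12$ in every coordinate. Fix one coordinate and put $\Phi=u+\ii v$, a function of $j$ variables with values $\pm1,\pm\ii$. By~\eqref{rec3} and~\eqref{fin}, it suffices to show that $1+\re B(\Phi)\ge3^{1-j}$.

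If the ratio of the two restrictions of $\Phi$ is nonconstant in some coordinate, then (a) gives $1-|B(\Phi)|\ge2^{-j}\ge3^{1-j}$. If all the ratios are constant, none of them is $\pm1$, since otherwise $g$ would have only one nonzero component in that coordinate. So they all equal $\pm\ii$, and $B(\Phi)=(-1)^j=1$.

2. For $k=2$ we have $B(\lambda)=-\frac13$. For $k\ge4$ some ratio $g_1/g_0$ is nonconstant, and (a) gives $1-B(\lambda)\ge\frac732^{-k}\ge\frac{21}23^{-k}$.

3. If $F$ has a zero component in every coordinate, then after relabeling it equals $(-1)^{\sum w_i+\lambda(z)}$, and claim 1 applies. Otherwise $\alpha_3>0$ in some coordinate. By induction on the number of variables, the support of a nonzero balanced function on $\Sigma^{k-1}$ has density at least $\epsilon=2^{1-k}$. So $\epsilon\le\alpha_3\le\frac13$. The first inequality in~\eqref{pt} for $\gamma<\frac12$, and the second one for $\gamma\ge\frac12$, give
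$$R(F)\ge\tfrac13\alpha_3(\tfrac12-\alpha_3)\ge\tfrac13\epsilon(\tfrac12-\epsilon).$$
This is at least $\frac23\theta_k$ for $k=4,5$, and hence for all $k\ge4$.
\end{proof}

\end{document}
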